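\documentclass[reqno, 12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}

\title{A note on the Burgess bound without Weil's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate
\begin{align*}
L\left(\tfrac{1}{2},g\otimes\chi\right)\ll_{g,\varepsilon} M^{1/2-1/8+\varepsilon}
\end{align*}
for a holomorphic or Maass Hecke cusp form $g$ of level one and a primitive character $\chi$ of prime modulus $M$. It needs no delta method, trace formula or summation formula, and no character sum deeper than a Jacobi sum. The same argument for an Eisenstein series gives
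\begin{align*}
L\left(\tfrac{1}{2},\chi\right)\ll_{\varepsilon} M^{1/4-1/16+\varepsilon}.
\end{align*}
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a fixed modular form and let $\chi$ be a character of large conductor $M$. The convexity bound $L(1/2,g\otimes\chi)\ll M^{1/2+\varepsilon}$ was first broken by Duke, Friedlander and Iwaniec \cite{DFI}. The exponent $3/8$, which matches the classical result of Burgess \cite{Bu}, was reached by Bykovskii \cite{By} and, for general forms, by Blomer and Harcos \cite{BH}. They estimate an amplified second moment by the Petersson or Kuznetsov formula. This approach was extended to twists by trace functions by Fouvry, Kowalski and Michel \cite{FKM}, and to number fields, through relative trace formulas, by Yang \cite{Y} and Nadarajan \cite{N}.\\

A different proof, based on a $GL(2)$ delta method, was found by Munshi \cite{Mu}. Aggarwal, Holowinsky, Lin and Sun \cite{AHLS} then showed that additive characters can take the place of the $GL(2)$ harmonics, and theirs is the simplest earlier proof known to us. It uses two sets of auxiliary primes, the prime number theorem for $g\otimes g$, Voronoi summation, two Poisson summations, and the Riemann hypothesis over finite fields. In this note we prove the main theorem of \cite{Mu} with none of these.

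\begin{theorem}
\label{mthm}
Let $g$ be a Hecke cusp form for $SL(2,\mathbb{Z})$, holomorphic or Maass. For every prime $M$ and every primitive character $\chi$ modulo $M$,
\begin{align*}
L\left(\tfrac{1}{2},g\otimes\chi\right)\ll_{g,\varepsilon} M^{1/2-1/8+\varepsilon}.
\end{align*}
\end{theorem}

The inputs are basic Hecke theory, the Rankin--Selberg mean value of the Hecke eigenvalues, and the absolute values of Gauss and Jacobi sums.\\

Several of the ideas are borrowed. Amplification comes from \cite{DFI}, and it was Bykovskii who viewed $g$ as a form of level $M$. The sums $\mathfrak{C}(\gamma)$ below are the correlation sums of \cite{FKM}, and our Poincar\'e series is a classical counterpart of the test function used at $M$ in \cite{Y}. These are the works closest to ours. The twisted period was studied geometrically by Venkatesh \cite{V}. We bound it on one small region at a time, as in the sup-norm method of Iwaniec and Sarnak \cite{IS}; see Hu and Saha \cite{HS} for the link between that method and subconvexity in the depth aspect.\\

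The step which seems to be new is the removal of Weil's theorem. When the amplifier has length about $M^{1/4}$, the sums $\mathfrak{C}(\gamma)$ are indexed by fractions of height about $M^{1/2}$. These fractions stay distinct modulo $M$, so an elementary mean square is as good as square-root cancellation in each sum. Averaging a complete sum over its parameters is an old device (see e.g. Davenport \cite{D}), and the point is that here it loses nothing. We obtain in this way Burgess' own theorem without the Riemann hypothesis for curves.

\begin{theorem}
\label{mthm-2}
For every prime $M$ and every primitive character $\chi$ modulo $M$,
\begin{align*}
L\left(\tfrac{1}{2},\chi\right)\ll_\varepsilon M^{1/4-1/16+\varepsilon}.
\end{align*}
\end{theorem}

Here too only the proof is of interest, as Petrow and Young \cite{PY} have obtained the exponent $1/6$ by much deeper means.

\section{Idea of the proof}

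Let $\phi$ be the bounded automorphic function attached to $g$. By Hecke's integral representation it is enough to show that
\begin{align*}
F_\chi(z)=\sum_{t\bmod M}\bar{\chi}(t)\,\phi\left(\frac{z-t}{M}\right)
\end{align*}
is $O(M^{7/8+\varepsilon})$ on average over certain regions $D$ of bounded hyperbolic diameter. The function $\Phi(z,t)=\phi((z-t)/M)$ is automorphic when $SL(2,\mathbb{Z})$ acts on $z$ and $t$ together, and it has the same Hecke eigenvalues as $g$ away from $M$. The average in question is an inner product $\langle\Phi,P\rangle$, where $P$ is a Poincar\'e series built from $D$ and $\chi$. An amplifier of length $L$ and the Cauchy inequality give
\begin{align*}
|\langle\Phi,P\rangle|^2\ll \frac{M^{1+\varepsilon}}{L}\,\Omega^{1/2},\qquad \Omega=\sum_{n\leq L^2}|\langle T_nP,P\rangle|^2.
\end{align*}

After unfolding, $\langle T_nP,P\rangle$ is a finite sum over integer matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n$ with $ad\ll n$. A typical matrix carries a character sum $H(\beta)$, where $\beta$ is the fraction $n/ad$ read modulo $M$. If $L$ is a small multiple of $M^{1/4}$, different fractions give different residues. Orthogonality gives $\sum_\beta|H(\beta)|^2\leq M^2$, and this leads to $\Omega\ll M^{2+\varepsilon}$. Hence $\langle\Phi,P\rangle\ll M^{7/8+\varepsilon}$. The rest of the note supplies the details.

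\section{The set up}

Write $\Gamma=SL(2,\mathbb{Z})$, $z=x+iy\in\HH$ and $\dd\mu=y^{-2}\dd x\,\dd y$. Let $\Delta_n$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n\geq1$. Implied constants depend only on $g$ and $\varepsilon$, and we may assume that $M$ is large.\\

If $g$ is holomorphic of weight $k$ put $\phi=y^{k/2}g$. If $g$ is a Maass form put $\phi=g$ and $k=0$. For $\gamma\in\Delta_n$ define
\begin{align}
\label{slash}
(f|\gamma)(z)=\left(\frac{cz+d}{|cz+d|}\right)^{-k}f(\gamma z),\qquad
T_nf=\frac{1}{\sqrt{n}}\sum_{\gamma\in\Gamma\backslash\Delta_n}f|\gamma,
\end{align}
with the usual representatives $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, $ad=n$, $0\leq b<d$. Then $\phi$ is bounded, $\phi|\gamma=\phi$ for $\gamma\in\Gamma$, and $T_n\phi=\lambda(n)\phi$ with $\lambda(n)$ real. After scaling $g$ we have
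\begin{align}
\label{fourier}
\phi(z)=\sum_{n\neq0}\frac{\lambda(|n|)}{\sqrt{|n|}}\,W(ny)e(nx).
\end{align}
In the holomorphic case $W(y)=y^{k/2}e^{-2\pi y}$ for $y>0$ and $W(y)=0$ for $y<0$. In the Maass case $W(y)=(\sgn y)^\delta|y|^{1/2}K_{i\nu}(2\pi|y|)$ with $\delta\in\{0,1\}$ and $\nu$ real. All we need is that $W$ is not identically zero and that $W(y)\ll|y|^{1/4}e^{-|y|}$.\\

We quote two standard facts. The first is the Rankin--Selberg estimate (\cite[Chapter~13]{I1}, \cite[Chapter~8]{I2})
\begin{align}
\label{rs}
N\ll\sum_{n\leq N}\lambda(n)^2\ll N\qquad(N\geq1).
\end{align}
The second is that the operators $T_n$ with $M\nmid n$ are self-adjoint on the square-integrable functions of weight $k$ for $\Gamma_0(M)$, and satisfy
\begin{align}
\label{hecke}
T_{\ell_1}T_{\ell_2}=\sum_{m|(\ell_1,\ell_2)}T_{\ell_1\ell_2/m^2}\qquad(M\nmid\ell_1\ell_2).
\end{align}
(See \cite[Chapter~6]{I1}, \cite[Chapter~8]{I2}. The proofs are coset identities and use only automorphy.)\\

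Let $\tau(\chi)$ be the Gauss sum, so that $|\tau(\chi)|=M^{1/2}$. From \eqref{fourier} we get
\begin{align}
\label{F}
F_\chi(z):=\sum_{t\bmod M}\bar{\chi}(t)\,\phi\left(\frac{z-t}{M}\right)
=\bar{\tau(\chi)}\sum_{n\neq0}\frac{\lambda(|n|)\chi(n)}{\sqrt{|n|}}\,W\left(\frac{ny}{M}\right)e\left(\frac{nx}{M}\right).
\end{align}
Thus $F_\chi$ decays exponentially as $y\to\infty$. Since $\sum_{n\leq N}|\lambda(n)|\ll N$ by \eqref{rs}, partial summation also gives
\begin{align}
\label{trivial}
F_\chi(z)\ll M^{1/2}\left(\frac{y}{M}\right)^{1/4}\sum_{n\geq1}\frac{|\lambda(n)|}{n^{1/4}}\,e^{-ny/M}\ll\frac{M}{y^{1/2}}.
\end{align}

\section{Treating $g$ as an old form}

Matrices of determinant prime to $M$ act by M\"obius transformations on both factors of $X=\HH\times\mathbb{P}^1(\mathbb{F}_M)$. For a function $f$ on $X$ we define $f|\gamma$ and $T_nf$ (for $M\nmid n$) by \eqref{slash}, with $f(\gamma z,\gamma t)$ in place of $f(\gamma z)$. Call $f$ automorphic if $f|\gamma=f$ for all $\gamma\in\Gamma$. For automorphic functions put
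\begin{align*}
\langle f_1,f_2\rangle=\int_{\Gamma\backslash\HH}\;\sum_{t\in\mathbb{P}^1(\mathbb{F}_M)}f_1(z,t)\bar{f_2(z,t)}\,\dd\mu.
\end{align*}
The group $\Gamma$ is transitive on $\mathbb{P}^1(\mathbb{F}_M)$, and the stabilizer of $\infty$ is $\Gamma_0(M)$. So $f\mapsto f(\cdot,\infty)$ identifies automorphic functions on $X$ with functions of weight $k$ for $\Gamma_0(M)$. This identification preserves inner products. It also commutes with $T_n$, because upper triangular matrices fix $\infty$. Hence the $T_n$ are self-adjoint and satisfy \eqref{hecke} on $X$ as well.\\

The cosets in $\Gamma\backslash\Delta_M$ are represented by
\begin{align*}
A_t=\begin{pmatrix}1&-t\\0&M\end{pmatrix}\quad(t\bmod M),\qquad A_\infty=\begin{pmatrix}M&0\\0&1\end{pmatrix}.
\end{align*}
They are distinguished by their kernels modulo $M$, the kernel of $A_t$ being the line $t\in\mathbb{P}^1(\mathbb{F}_M)$. For $\gamma\in\Gamma$ the matrix $A_{\gamma t}\gamma$ also has kernel $t$, so it lies in $\Gamma A_t$. Therefore
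\begin{align*}
\Phi(z,t)=(\phi|A_t)(z)=\phi(A_tz)
\end{align*}
is automorphic. It corresponds to the old form $\phi(Mz)$, and we have
\begin{align}
\label{Phi}
T_n\Phi=\lambda(n)\Phi\quad(M\nmid n),\qquad\|\Phi\|^2\ll M.
\end{align}
The first assertion need only be checked at $t=\infty$, where it holds because $b\mapsto Mb$ permutes the residues modulo any $d|n$. The second holds because $\phi$ is bounded.\\

Put $\chi(\infty)=0$, so that $F_\chi(z)=\sum_t\bar{\chi}(t)\Phi(z,t)$. Automorphy under the map $(z,t)\mapsto(-1/z,-1/t)$ gives
\begin{align}
\label{symm}
|F_\chi(z)|=|F_{\bar{\chi}}(-1/z)|.
\end{align}

\section{Applying Hecke's integral representation}

For real $u$ and large $\mathrm{Re}\,s$ we integrate \eqref{F} term by term along a ray:
\begin{align*}
\int_0^\infty F_\chi(uy+iy)\left(\frac{y}{M}\right)^s\frac{\dd y}{y}=\bar{\tau(\chi)}\,L\left(\tfrac{1}{2}+s,g\otimes\chi\right)V(u,s),
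\end{align*}
where
\begin{align*}
V(u,s)=\int_{\mathbb{R}}\chi(\sgn v)W(v)e(uv)|v|^{s-1}\dd v.
\end{align*}
By \eqref{symm}, $F_\chi$ decays exponentially at both ends of the ray, so the left side is entire. The function $V(u,s)$ is holomorphic for $\mathrm{Re}\,s>-1/4$. Hence the identity holds at $s=0$.

Now $V(u,0)$ is the Fourier transform of a non-zero integrable function with exponential decay. It is therefore real analytic and not identically zero, and it depends only on $g$ and $\chi(-1)$. So $\int_{-1}^1|V(u,0)|\dd u\gg1$. We take absolute values and integrate over $|u|\leq1$. As $\dd u\,\dd y/y=\dd\mu$, we get
\begin{align*}
M^{1/2}L\left(\tfrac{1}{2},g\otimes\chi\right)\ll\int_{|x|\leq y}|F_\chi|\,\dd\mu=\int_{|x|\leq y,\;|z|\geq1}\left(|F_\chi|+|F_{\bar{\chi}}|\right)\dd\mu,
\end{align*}
using \eqref{symm} again. By \eqref{trivial} the part with $|z|\geq M^{1/4}$ is $O(M^{7/8})$. The rest is covered by $O(\log M)$ of the regions
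\begin{align*}
D_Y=\{z\in\HH:\;|x|\leq y,\;Y\leq|z|\leq2Y\},\qquad1\leq Y\leq M^{1/4}.
\end{align*}
Theorem~\ref{mthm} will thus follow once we show, for all such $Y$ and all primitive $\chi$, that
\begin{align}
\label{goal}
I:=\int_{D_Y}|F_\chi|\,\dd\mu\ll M^{7/8+\varepsilon}.
\end{align}

\section{Applying Cauchy inequality}

Let $\xi=F_\chi/|F_\chi|$ at the points of $D_Y$ where $F_\chi\neq0$, and let $\xi=0$ elsewhere. Put
\begin{align*}
h(z,t)=\xi(z)\chi(t),\qquad P=\frac{1}{2}\sum_{\gamma\in\Gamma}h|\gamma.
\end{align*}
Then $P$ is automorphic, bounded, and compactly supported modulo $\Gamma$. For any locally bounded automorphic $f$, unfolding gives
\begin{align}
\label{unfold}
\langle f,P\rangle=\int_{D_Y}\bar{\xi(z)}\sum_{t\bmod M}\bar{\chi}(t)f(z,t)\,\dd\mu.
\end{align}
In particular $\langle\Phi,P\rangle=I$.\\

Let $1\leq L<M^{1/2}$, and set
\begin{align*}
L^\star=\sum_{\ell\leq L}\lambda(\ell)^2,\qquad Q=\sum_{\ell\leq L}\lambda(\ell)T_\ell P,\qquad\Omega=\sum_{n\leq L^2}|\langle T_nP,P\rangle|^2.
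\end{align*}
By self-adjointness and \eqref{Phi},
\begin{align}
\label{cauchy}
L^\star I=\langle\Phi,Q\rangle\ll M^{1/2}\|Q\|.
\end{align}
We expand $\|Q\|^2$ using \eqref{hecke}, and apply the Cauchy inequality to the sum over $(\ell_1,\ell_2)$. With the bound $d(n)\ll n^\varepsilon$ for the divisor function this yields
\begin{align*}
\|Q\|^2&=\sum_{m\leq L}\;\sum_{\ell_1,\ell_2\leq L/m}\lambda(m\ell_1)\lambda(m\ell_2)\langle T_{\ell_1\ell_2}P,P\rangle\\
&\leq\sum_{m\leq L}\;\sum_{\ell\leq L/m}\lambda(m\ell)^2\;\Bigl(\sum_{n\leq L^2}d(n)|\langle T_nP,P\rangle|^2\Bigr)^{1/2}\ll M^\varepsilon L^\star\,\Omega^{1/2}.
\end{align*}
Since $L^\star\gg L$ by \eqref{rs}, we conclude that
\begin{align}
\label{I-Omega}
I^2\ll\frac{M^{1+\varepsilon}}{L}\,\Omega^{1/2}.
\end{align}

\section{Applying unfolding followed by orthogonality}

It remains to bound $\Omega$. We have $T_nP=\frac{1}{2}n^{-1/2}\sum_{\gamma\in\Delta_n}h|\gamma$, and the area of $D_Y$ does not depend on $Y$. So \eqref{unfold} gives
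\begin{align}
\label{geom}
\sqrt{n}\,\langle T_nP,P\rangle\ll\sum_{\substack{\gamma\in\Delta_n\\\gamma D_Y\cap D_Y\neq\emptyset}}|\mathfrak{C}(\gamma)|,
\end{align}
where
\begin{align*}
\mathfrak{C}(\gamma)=\sum_{t\bmod M}\chi(\gamma t)\bar{\chi}(t)=\sum_{t\bmod M}\chi(at+b)\bar{\chi}(ct+d)\bar{\chi}(t).
\end{align*}
For $\gamma$ as in \eqref{geom}, the matrix $n^{-1/2}\left(\begin{smallmatrix}a&b/Y\\cY&d\end{smallmatrix}\right)$ sends a point of the compact set $D_1$ into $D_1$. It therefore lies in a fixed compact subset of $SL(2,\mathbb{R})$. So there is an absolute constant $C\geq1$ such that
\begin{align}
\label{box}
|a|,\;|b|/Y,\;|c|Y,\;|d|\leq C\sqrt{n}.
\end{align}
We now choose
\begin{align*}
L=\frac{M^{1/4}}{2C}.
\end{align*}
For $n\leq L^2$ all entries of $\gamma$ are then less than $M^{1/2}$ in absolute value. In particular the non-zero entries are invertible modulo $M$, and we denote inverses by a bar.\\

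Consider first the matrices with $abcd=0$. One of the products $ad$, $bc$ vanishes and the other equals $\pm n$. So one entry is zero, two entries are determined in $O(M^\varepsilon)$ ways, and the last entry takes $O(M^{1/2})$ values. If the last entry is zero we use $|\mathfrak{C}(\gamma)|\leq M$. If not, exactly one of $at+b$ and $ct+d$ is a monomial. Rescaling $t$, and conjugating if necessary, we then get a Jacobi sum,
\begin{align*}
|\mathfrak{C}(\gamma)|=\Bigl|\sum_{t\not\equiv0}\chi(t)^j\chi(1-t)\Bigr|\leq M^{1/2}
\end{align*}
for some integer $j$. Hence these matrices contribute $O(M^{1+\varepsilon})$ to \eqref{geom}.\\

Now let $abcd\neq0$. Substituting $t=d\bar{c}(\alpha-1)$ we have $ct+d\equiv d\alpha$ and $at+b\equiv ad\bar{c}(\alpha-n\bar{ad})$. Thus
\begin{align*}
|\mathfrak{C}(\gamma)|=|H(n\bar{ad})|,\qquad\text{where}\quad H(\beta)=\sum_{\alpha\bmod M}\chi(\alpha-\beta)\bar{\chi}(\alpha(\alpha-1)).
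\end{align*}
The sum $\sum_\beta\chi(\alpha-\beta)\bar{\chi}(\alpha'-\beta)$ equals $M-1$ if $\alpha\equiv\alpha'$, and $-1$ otherwise. Consequently
\begin{align}
\label{mean}
\sum_{\beta\bmod M}|H(\beta)|^2=M(M-2)-\Bigl|\sum_{\alpha\bmod M}\chi(\alpha(\alpha-1))\Bigr|^2\leq M^2.
\end{align}
Write $n/(ad)=q/r$ in lowest terms with $q>0$. Then $q|n$, and by \eqref{box} the integer $r$ lies in
\begin{align*}
\mathcal{R}_q=\{r:\;0<|r|\leq C^2q,\;(r,q)=1\}.
\end{align*}
The triple $(n,q,r)$ determines the non-zero integers $ad$ and $bc=ad-n$, so it arises from $O(M^\varepsilon)$ matrices. Therefore
\begin{align*}
\sqrt{n}\,\langle T_nP,P\rangle\ll M^{1+\varepsilon}+M^\varepsilon\sum_{q|n}\sum_{r\in\mathcal{R}_q}|H(q\bar{r})|.
\end{align*}
We square this and apply the Cauchy inequality, first in $q$ and then in $r$. Since $|\mathcal{R}_q|\ll q$, we obtain
\begin{align*}
\Omega&\ll M^{2+\varepsilon}+M^\varepsilon\sum_{n\leq L^2}\sum_{q|n}\frac{q}{n}\sum_{r\in\mathcal{R}_q}|H(q\bar{r})|^2\\
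&\ll M^{2+\varepsilon}+M^\varepsilon\sum_{q\leq L^2}\sum_{r\in\mathcal{R}_q}|H(q\bar{r})|^2.
\end{align*}
The residues $q\bar{r}$ in the last sum are distinct. Indeed, $q_1\bar{r_1}\equiv q_2\bar{r_2}$ means that $M$ divides $q_1r_2-q_2r_1$. But $|q_1r_2-q_2r_1|\leq2C^2L^4<M$, so the reduced fractions $q_1/r_1$ and $q_2/r_2$ are equal. Hence \eqref{mean} gives
\begin{align*}
\Omega\ll M^{2+\varepsilon}.
\end{align*}
By \eqref{I-Omega} we get $I^2\ll M^{7/4+\varepsilon}$. This is \eqref{goal}, and Theorem~\ref{mthm} is proved.\qed\\

For Theorem~\ref{mthm-2} we let $\phi$ be the central value of the completed Eisenstein series (see \cite[Chapter~3]{I2}), normalized as
\begin{align*}
\phi(z)=\tfrac{1}{2}\sqrt{y}\,(\log y+c_0)+\sqrt{y}\sum_{n\neq0}d(|n|)K_0(2\pi|n|y)e(nx),
\end{align*}
where $c_0$ is an absolute constant. It is $\Gamma$-invariant, its Hecke eigenvalues are $\lambda(n)=d(n)$, and its twisted $L$-function is $L(s,\chi)^2$. The constant term cancels in the sum over $t$, so \eqref{F} still holds. The bound $L^\star\gg L$ is now obvious, and \eqref{trivial} loses only a factor $M^\varepsilon$ for $y\geq1$. The equality in \eqref{cauchy} remains valid because $P$ has compact support modulo $\Gamma$. Only the inequality there needs a change, since $\phi$ is not square-integrable.

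If $Q(z,t)\neq0$, then $w=\gamma z\in D_Y$ for some $\gamma\in\Delta_\ell$ with $\ell\leq L$. Every point $\Gamma$-equivalent to $A_tz$ is then of the form $\sigma w$ with $\sigma\in\Delta_{\ell M}$, and
\begin{align*}
\mathrm{Im}\,\sigma w\leq\ell M\max\{\mathrm{Im}\,w,\;1/\mathrm{Im}\,w\}\leq2LMY\leq M^{3/2}.
\end{align*}
Let $\phi^\flat$ be the $\Gamma$-invariant function which agrees with $\phi$ on the part $y\leq M^{3/2}$ of the standard fundamental domain and vanishes on the rest. With $\Phi^\flat(z,t)=\phi^\flat(A_tz)$ we then have $\langle\Phi,Q\rangle=\langle\Phi^\flat,Q\rangle$. The map $z\mapsto Mz$ conjugates $\Gamma_0(M)$ to another subgroup of index $M+1$ in $\Gamma$, so
\begin{align*}
\|\Phi^\flat\|^2=\int_{\Gamma_0(M)\backslash\HH}|\phi^\flat(Mz)|^2\dd\mu=(M+1)\int_{\Gamma\backslash\HH}|\phi^\flat|^2\dd\mu\ll M(\log M)^3.
\end{align*}
Thus \eqref{cauchy} holds with an extra factor $M^\varepsilon$. The remaining steps are unchanged and give $L(1/2,\chi)^2\ll M^{3/8+\varepsilon}$, which is Theorem~\ref{mthm-2}.\qed

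\end{document}
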